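# No infinite lattice is order polynomially complete in four variables, and a ZFC answer to Sauer's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every infinite lattice has a monotone operation of arity four that is not a polynomial. This settles, for all $n\ge 4$, Goldstern's problem of whether an infinite lattice can be $n$-order polynomially complete. In contrast, we construct in ZFC a complete lattice of size continuum in which every monotone self-map is first-order definable. This answers a question of Sauer, for which Goldstern and Shelah had a consistency result. Under CH there is an infinite lattice in which the monotone operations of all arities are definable.

## 1. Introduction

A lattice $L$ is *$n$-order polynomially complete* ($n$-opc) if every monotone map $L^n\to L$ is induced by a lattice polynomial with coefficients in $L$. Clearly $(n+1)$-opc implies $n$-opc. A lattice is *opc* if it is $n$-opc for all $n$. "Definable" always means first-order definable from the order, with parameters.

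### Previous results

Wille [9] characterized the finite opc lattices. For infinite lattices the following is known.

* An infinite 1-opc lattice is bounded and uncountable (Kaiser and Sauer [7]).
* An infinite opc lattice has size at least $\beth_\omega$ (Haviar and Ploščica [6]).
* There is no infinite opc lattice. Goldstern and Shelah showed that its size would be strongly inaccessible [4], and then excluded that case [5].

The proof in [4, 5] passes from an antichain in one power of $L$ to an antichain in another. The new exponent depends on the number of coefficients of an unknown polynomial, so the proof excludes no fixed arity. Goldstern [2] therefore asked:

> Can there be an infinite 1-o.p.c. lattice? If yes, what about 2-o.p.c.? etc.

I know of no earlier answer for any $n$.

Sauer asked whether there is an infinite partial order in which all monotone self-maps are at least definable. Goldstern and Shelah [3] obtained one by adding $\omega_1$ Cohen reals to a model of CH, and remarked that $\diamondsuit$ suffices. They asked whether the question can be answered in ZFC, or even from CH.

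### New results

**Theorem 1.** *No infinite lattice is 4-opc. Hence none is $n$-opc for any $n\ge4$.*

This follows from a theorem about arbitrary ordered algebras. For a set $\mathcal F$ of operations on $P$, an *$\mathcal F$-polynomial* is a composition of members of $\mathcal F$, projections and constants.

**Theorem 2.** *Let $P$ be an infinite bounded poset and let $r\ge1$. Let $\mathcal F$ be a set of monotone operations on $P$ of arity at most $r$, and suppose that $\mathcal F$ is countable or $|\mathcal F|<|P|$. Then some monotone map $P^{2r}\to P$ is not an $\mathcal F$-polynomial.*

Definability behaves in the opposite way.

**Theorem 3.** *Let $\mu$ be $\aleph_0$ or any strong limit cardinal. There is a complete lattice of size $2^\mu$ in which every monotone self-map is definable. One formula, with varying parameters, defines them all.*

For $\mu=\aleph_0$ this answers Sauer's question in ZFC, in the least possible cardinality (see [3]).

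**Theorem 4.** *If in addition $2^\mu=\mu^+$, there is a lattice $K$ of size $\mu^+$ in which every monotone map $K^n\to K$ is definable, for every $n$. In particular, such a lattice exists under CH.*

The cases $n=1,2,3$ of Goldstern's problem are not settled here. Section 6 records what the method gives for them.

## 2. Polynomials force long bad sequences

Powers of a poset carry the product order. An *upset* is an upward closed set. It is *generated* by a subset $G$ if each of its elements lies above an element of $G$.

A sequence $(u_\alpha)_{\alpha<\theta}$ in a poset is *bad* if $u_\alpha\not\le u_\beta$ whenever $\alpha<\beta$. It is *dually bad* if it is bad for the reversed order. We use two observations, for an infinite cardinal $\theta$.

**(A)** *If a poset has no bad sequence of length $\theta$, then each of its upsets is generated by fewer than $\theta$ elements.*

Indeed, in an upset that is not so generated we can choose, for each $\beta<\theta$, an element $u_\beta$ lying above no earlier $u_\alpha$.

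**(B)** *If $(u_\alpha)_{\alpha<\theta}$ is bad in $P$ and $(v_\alpha)_{\alpha<\theta}$ is dually bad in $P'$, then the pairs $(u_\alpha,v_\alpha)$ form an antichain of size $\theta$ in $P\times P'$.*

Indeed, for $\alpha<\beta$ the first coordinate excludes one inequality and the second excludes the other.

The next lemma is the main step. Its exponent is the arity of the basic operations, and does not depend on the polynomials in the hypothesis.

**Lemma 5.** *Let $P$ be a bounded poset and $\mathcal F$ a set of monotone operations on $P$ of arity at most $r$. Let $\theta$ be a regular uncountable cardinal with $|\mathcal F|<\theta\le|P|$. Suppose that for every $c\in P$ there is a unary $\mathcal F$-polynomial $p_c$ such that*
$$p_c(x)=1\iff x\ge c .$$
*Then $P^r$ has a bad sequence of length $\theta$.*

*Proof.* By adding dummy variables, we may assume that all members of $\mathcal F$ are $r$-ary. Suppose that there is no such sequence. For $F\in\mathcal F$ and $d\in P$, use (A) to choose a generating set $G(F,d)$ of size less than $\theta$ for the upset
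$$\{\bar x\in P^r: F(\bar x)\ge d\}.$$

Put $D_0=\{1\}$. Obtain $D_{k+1}$ from $D_k$ by adding all coordinates of all members of $G(F,d)$, for $F\in\mathcal F$ and $d\in D_k$. Let $D=\bigcup_{k<\omega}D_k$. Since $\theta$ is regular and uncountable, $|D|<\theta$. Also $G(F,d)\subseteq D^r$ whenever $d\in D$.

*Claim.* Let $p$ be a unary $\mathcal F$-polynomial, with arbitrary coefficients from $P$. Let $c\in P$ and $d\in D$ satisfy $p(c)\ge d$. Then there is a finite $S\subseteq D$ such that $c$ is an upper bound of $S$, and $p(x)\ge d$ for every upper bound $x$ of $S$.

We argue by induction on $p$. If $p$ is constant, take $S=\emptyset$. If $p(x)=x$, take $S=\{d\}$.

Now let $p=F(p_1,\dots,p_r)$. Since $F(p_1(c),\dots,p_r(c))\ge d$, there is $(d_1,\dots,d_r)\in G(F,d)$ with $p_i(c)\ge d_i$ for all $i$. Each $d_i$ is in $D$, so induction gives a set $S_i$ for $p_i,c,d_i$. Put $S=S_1\cup\dots\cup S_r$. Then $c$ is an upper bound of $S$, and every upper bound $x$ of $S$ satisfies
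$$p(x)=F(p_1(x),\dots,p_r(x))\ge F(d_1,\dots,d_r)\ge d.$$
This proves the claim.

Apply the claim to $p_c$, $c$ and $d=1$. Every upper bound $x$ of the resulting set $S$ satisfies $p_c(x)=1$, and so $x\ge c$. Thus $c=\sup S$.

Every element of $P$ is therefore the supremum of a finite subset of $D$. Hence $|P|\le|D|+\aleph_0<\theta$, a contradiction. ∎

**Corollary 6.** *Let $P,\mathcal F,r,\theta$ be as in the first two sentences of Lemma 5. Suppose that every monotone map $P\to P$ is an $\mathcal F$-polynomial. Then $P^r$ has both a bad and a dually bad sequence of length $\theta$, and $P^{2r}$ has an antichain of size $\theta$.*

*Proof.* The map equal to $1$ on $\{x:x\ge c\}$ and to $0$ elsewhere is monotone, so Lemma 5 applies. Reversing the order changes neither the monotone operations nor the polynomials, so the lemma also applies to the reversed order. Now use (B). ∎

## 3. Proofs of Theorems 1 and 2

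As in [4, 6], we turn a large antichain into too many monotone maps. We allow arbitrary values on the antichain, which disposes of singular cardinals without any partition calculus.

**Lemma 7.** *If $P$ is bounded and $A\subseteq P^n$ is an antichain, then every map $g:A\to P$ extends to a monotone map $P^n\to P$.*

*Proof.* Put $f=g$ on $A$. Put $f(x)=1$ if $x$ is strictly above a member of $A$, and $f(x)=0$ in the remaining cases. These cases are disjoint because $A$ is an antichain.

Let $x<y$. If $x\ge a$ for some $a\in A$, then $f(y)=1$. Otherwise $f(x)=0$. In both cases $f(x)\le f(y)$. ∎

*Proof of Theorem 2.* Put $\kappa=|P|$. There are at most $\kappa$ polynomials. Suppose that every monotone map $P^{2r}\to P$ is a polynomial. Then so is every monotone map $P\to P$.

First let $\kappa$ be uncountable. If $\kappa$ is regular, put $\theta=\kappa$. If it is singular, put $\theta=\max(|\mathcal F|,\operatorname{cf}\kappa)^+$. In both cases $\theta$ is regular and uncountable, $|\mathcal F|<\theta\le\kappa$, and $\theta\ge\operatorname{cf}\kappa$.

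By Corollary 6, $P^{2r}$ has an antichain of size $\theta$. By Lemma 7 and König's theorem, the number of monotone maps $P^{2r}\to P$ is at least
$$\kappa^\theta\ge\kappa^{\operatorname{cf}\kappa}>\kappa,$$
a contradiction.

Now let $\kappa=\aleph_0$. It suffices to find uncountably many monotone self-maps. By Ramsey's theorem, $P$ contains an infinite antichain or a strictly monotone infinite sequence. In the first case use Lemma 7.

In the second case we may assume by duality that the sequence is $a_0<a_1<\cdots$. For a nondecreasing $h:\omega\to\omega$, put $f_h(x)=a_{h(k)}$, where $k$ is least with $a_k\not\le x$. If there is no such $k$, put $f_h(x)=1$. The maps $f_h$ are monotone. There are continuum many of them, since $f_h(a_k)=a_{h(k+1)}$. ∎

We include a proof of the boundedness result, so that Theorem 1 is self-contained.

**Lemma 8** (Kaiser and Sauer [7]). *Every 1-opc lattice is bounded.*

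*Proof.* Suppose that a 1-opc lattice $L$ has no greatest element. Then a maximal chain in $L$ has no upper bound. Choose a strictly increasing well-ordered sequence $(a_\alpha)$ cofinal in such a chain. Put $f(x)=a_\alpha$, where $\alpha$ is least with $a_\alpha\not\le x$. Then $f$ is monotone, and $f(x)\not\le x$ for all $x$.

Let $b$ be an upper bound for the coefficients of a polynomial inducing $f$. By induction on terms, each subterm of this polynomial, restricted to $\{x:x\ge b\}$, is either the identity or a constant $\le b$. But $f(b)\ne b$ and $f(b\vee f(b))\ne f(b)$, a contradiction. The existence of a least element is dual. ∎

*Proof of Theorem 1.* An infinite 4-opc lattice is bounded by Lemma 8. This contradicts Theorem 2 with $\mathcal F=\{\vee,\wedge\}$ and $r=2$. ∎

## 4. A complete lattice whose monotone maps are definable

Fix $\mu$ as in Theorem 3. Our lattice will consist of a chain of size $2^\mu$ and $\mu$ further elements. The further elements let us read an arbitrary subset of a set of size $\mu$ from one element of the chain. A monotone map is determined by that much information.

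### The chain

Let $Q$ be the set of eventually zero sequences $q:\mu\to\mathbb Z$, ordered lexicographically. It has no least element, and the assumption on $\mu$ gives $|Q|=\mu$.

Fix an enumeration $(w_i)_{i<\mu}$ of $Q$ without repetitions and a bijection $\pi:Q^2\to Q$. Define two ternary relations on $Q$:
$$R_1=\text{the graph of }\pi,\qquad
R_2=\{(w_i,\ s^\frown1^\frown\bar0,\ s^\frown2^\frown\bar0): i<\mu,\ s\in\mathbb Z^i\}.$$
Here $\bar0$ denotes a tail of zeros. For an initial segment $I$ of $Q$, put
$$[I]=\{w\in Q:\ \exists q\in I\ \exists q'\in Q\setminus I\ \ R_2(w,q,q')\}.$$

Every $Y\subseteq Q$ has the form $[I]$. To see this, define $y\in\{0,1\}^\mu$ by $y(i)=1\iff w_i\in Y$, and take $I=\{q\in Q:q\le y\}$. For $s\in\mathbb Z^i$ we have
$$s^\frown1^\frown\bar0\ \le\ y\ <\ s^\frown2^\frown\bar0
\quad\iff\quad y{\restriction}i=s\ \text{ and }\ y(i)=1 .$$
Thus $[I]=Y$.

Say that $I$ is a *code* for $X\subseteq Q$ if
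$$X=\{q\in Q:\pi(w_0,q)\in[I]\}.$$
This condition leaves $[I]$ unrestricted on a set of size $\mu$. Hence every $X\subseteq Q$ has $2^\mu$ codes.

### The lattice

We record $R_1$ and $R_2$ in a graph, by a standard coding. Its vertex set $V$ consists of:

* the elements of $Q$;
* six *markers* $m_{jk}$, for $j\in\{1,2\}$ and $k\in\{1,2,3\}$;
* vertices $v_{j,t,k}$, for $j\in\{1,2\}$, $t=(t_1,t_2,t_3)\in R_j$ and $k\in\{0,1,2,3\}$.

For $k\in\{1,2,3\}$, join $v_{j,t,k}$ to $v_{j,t,0}$, to $t_k$ and to $m_{jk}$. There are no other edges. Note that $|V|=\mu$ and that no edge is contained in $Q$.

Let $L$ be the following family of subsets of $V$, ordered by inclusion:
$$L=\{V\}\cup\{\text{singletons}\}\cup\{\text{edges}\}\cup\{\text{initial segments of }Q\}.$$
The initial segments include $\emptyset$ and $Q$.

Any intersection of initial segments is an initial segment, and every subset of a singleton or an edge belongs to $L$. So $L$ is closed under arbitrary intersections, and is a complete lattice. It has size $2^\mu$.

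**Lemma 9.** *Let $K\subseteq L$ contain $V$, $Q$, all finite members of $L$, and a code for every subset of $Q$. Identify vertices with the atoms of $(K,\subseteq)$. Then the set of initial segments belonging to $K$ is definable in $K$. Moreover, for each $n$ there is a formula $\psi_n(\bar v,y)$, with fixed parameters, such that every subset of $V^n$ is defined by $\psi_n(\bar v,I)$ for some $I\in K$.*

*Proof.* The relation $v\in x$ says that the atom $v$ lies below $x$. Nonempty initial segments are infinite. Hence the edges are exactly the members of $K$ with two elements. The nonempty initial segments in $K$ are exactly the members other than $V$ with at least three elements, and the largest of them is $Q$.

Take the markers as parameters. A triple $t\in Q^3$ belongs to $R_j$ if and only if there are vertices $z_0,z_1,z_2,z_3$ such that:

* $z_0$ is neither a marker nor an element of $Q$;
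* for $k=1,2,3$, the vertex $z_k$ is adjacent to $z_0$, $t_k$ and $m_{jk}$.

If $t\in R_j$, the vertices $z_k=v_{j,t,k}$ are witnesses. Conversely, a neighbour $z_k$ of $m_{jk}$ has the form $v_{j,t',k}$. Its only other neighbours are $v_{j,t',0}$ and $t'_k$, so $z_0=v_{j,t',0}$ and $t_k=t'_k$. The first equation shows that $t'$ does not depend on $k$. Thus $t=t'\in R_j$, and the witnesses are unique.

It follows that $R_1$, $R_2$ and the maps $t\mapsto v_{j,t,k}$ are definable. So $V$ is a disjoint union of finitely many definable sets, each with a definable injection into $Q^3$. Using finitely many elements of $Q$ as labels, we get a definable injection $V\to Q^4$. Using $\pi$, we get a definable injection $e_n:V^n\to Q$ for each $n$.

Let $\psi_n(\bar v,y)$ say that $\pi(w_0,e_n(\bar v))\in[y]$. Given $A\subseteq V^n$, take $I\in K$ to be a code for $e_n[A]$. ∎

*Proof of Theorem 3.* Let $f:L\to L$ be monotone. For $v\in V$, let $J_v$ be the intersection of all initial segments $I$ with $v\in f(I)$. If there are none, put $J_v=Q$. For every initial segment $I$,
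$$v\in f(I)\iff I\supsetneq J_v\ \text{ or }\ \bigl(I=J_v\text{ and }v\in f(J_v)\bigr).\tag{1}$$

The forward implication follows from the definition of $J_v$. For the converse, suppose that $q\in I\setminus J_v$. Some initial segment $I'$ omits $q$ and satisfies $v\in f(I')$. Then $I'\subseteq I$, so $v\in f(I)$.

By Lemma 9, each of the following relations on $V$ is defined by a formula that does not depend on $f$, with suitable parameters:
$$\{(v,q):q\in J_v\},\qquad\{v:v\in f(J_v)\},\qquad\{v:v\in f(V)\},$$
$$\{(v,a,b):\{a,b\}\in L\text{ and }v\in f(\{a,b\})\}.$$
In the last relation $a=b$ is allowed.

Together with (1), these relations define "$v\in f(x)$" for all $x\in L$. Finally, $f(x)=y$ holds exactly when $y$ contains the same vertices as $f(x)$. ∎

## 5. Definability in all arities

Assume that $2^\mu=\mu^+$, and put $\kappa=\mu^+$. We thin out the chain so that its finite powers have no bad sequences of length $\kappa$. The diagonalization is the familiar one used to construct entangled linear orders [1, 8].

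Enumerate the subsets of $Q$ as $(X_\alpha)_{\alpha<\kappa}$, and fix a large regular cardinal $\chi$. Recursively choose an increasing sequence of elementary submodels $M_\alpha\prec H(\chi)$ of size $\mu$, together with initial segments $I_\alpha$ of $Q$, such that:

* $Q\subseteq M_0$, and $Q$, its order and $\pi$ belong to $M_0$;
* $X_\alpha\in M_\alpha$, and $I_\beta\in M_\alpha$ for all $\beta<\alpha$;
* $I_\alpha$ is a code for $X_\alpha$, and $I_\alpha\notin M_\alpha$.

The last requirement can be met because $X_\alpha$ has $\mu^+$ codes. Since $\pi\in M_0$, every subset of every $Q^m$ belongs to some $M_\alpha$.

Let $K$ consist of $V$, $Q$, the finite members of $L$, the segments $(-\infty,q]$ for $q\in Q$, and all the $I_\alpha$. Then $|K|=\kappa$.

The family $K$ is a sublattice of $L$. Indeed, the meet of two incomparable members of $L$ is finite, and their join is an edge, a segment $(-\infty,q]$, or $V$.

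**Lemma 10.** *No finite power $K^n$ has a bad sequence of length $\kappa$.*

*Proof.* Suppose that $(x_\xi)_{\xi<\kappa}$ is bad. The cardinal $\kappa$ is regular, and only $\mu$ members of $K$ are not of the form $I_\alpha$. Passing to a subsequence, we may therefore assume that each coordinate is either constant, or injective with values among the $I_\alpha$. We may also assume that the order pattern of the indices $\alpha$ occurring in the injective coordinates does not depend on $\xi$.

Delete constant and repeated coordinates, and reorder the rest. The sequence is still bad, and now has the form
$$x_\xi=(I_{\alpha(\xi,1)},\dots,I_{\alpha(\xi,m)}),\qquad\alpha(\xi,1)<\dots<\alpha(\xi,m),$$
where $m\ge1$ and $\xi\mapsto\alpha(\xi,1)$ is injective.

Say that $\bar q\in Q^m$ *avoids* a tuple $\bar H$ of initial segments if $q_i\notin H_i$ for all $i$. Let $T$ be the set of all $\bar q$ that avoid some $x_\xi$, and let $\xi(\bar q)$ be the least such $\xi$. Let $Z$ be the set of all $m$-tuples $\bar H$ of initial segments such that every $\bar q$ avoiding $\bar H$ belongs to $T$. Every $x_\xi$ belongs to $Z$.

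Choose $\gamma$ with $T\in M_\gamma$. Then $Z\in M_\gamma$. Since $|T|\le\mu$, we can choose $\eta$ larger than every $\xi(\bar q)$ and with $\alpha(\eta,1)\ge\gamma$. Write $x_\eta=(J_1,\dots,J_m)$.

By downward induction on $k=m,\dots,1$, we choose $q_k\in J_k$ so that the following holds:
$$\text{some }\bar H\in Z\text{ has }H_i=J_i\text{ for }i<k\text{ and }q_i\notin H_i\text{ for }i\ge k.\tag{$*_k$}$$

The statement $(*_{m+1})$ holds because $x_\eta\in Z$. Assume $(*_{k+1})$, and let
$$Y=\{H_k:\ \bar H\in Z,\ \ H_i=J_i\text{ for }i<k,\ \ q_i\notin H_i\text{ for }i>k\}.$$
Then $J_k\in Y$. All parameters in the definition of $Y$ lie in $M_{\alpha(\eta,k)}$, so $Y$ belongs to that model. But $J_k$ does not, so $J_k$ is not the least element of the chain $Y$. Choose $H\in Y$ with $H\subsetneq J_k$, and take $q_k\in J_k\setminus H$. This gives $(*_k)$.

By $(*_1)$, the tuple $\bar q$ avoids a member of $Z$, so $\bar q\in T$. Put $\xi=\xi(\bar q)<\eta$. For every $i$, the $i$-th coordinate of $x_\xi$ omits $q_i$, while $J_i$ contains $q_i$. Hence $x_\xi\le x_\eta$, contradicting badness. ∎

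*Proof of Theorem 4.* Let $f:K^n\to K$ be monotone. By Lemma 10 and (A), for each $v\in V$ the upset $\{\bar x:v\in f(\bar x)\}$ is generated by a family $(\bar x^{v,q})_{q\in Q_v}$ indexed by some $Q_v\subseteq Q$.

By Lemma 9, the relations
$$\{(v,q):q\in Q_v\}\qquad\text{and}\qquad\{(v,q,a):q\in Q_v,\ a\in x_i^{v,q}\}\quad(1\le i\le n)$$
are definable in $K$. Now
$$v\in f(\bar x)\iff\exists q\in Q_v\ \bigwedge_{i=1}^n\forall a\in V\,(a\in x_i^{v,q}\to a\in x_i).$$
So $f$ is definable. ∎

The lattice $K$ has only $|K|$ monotone operations of all arities together. Thus Theorem 1 cannot be proved just by counting the monotone operations of an arbitrary infinite lattice. The large antichain in its proof comes from the polynomial representation.

## 6. The remaining arities

By Corollary 6, an infinite 1-opc lattice $L$ has an antichain of size $\theta$ in $L^4$ for every regular uncountable $\theta\le|L|$. For three variables the method gives more.

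**Proposition 11.** *If $L$ is an infinite 3-opc lattice, then $|L|\le2^\lambda$ for some $\lambda<|L|$. In particular, $|L|$ is not a strong limit cardinal.*

*Proof.* By Section 3, $L$ is bounded and uncountable. Take $\theta$ as in the proof of Theorem 2. The count made there shows that $L^3$ has no antichain of size $\theta$. By Corollary 6 and (B), $L$ itself has neither a bad nor a dually bad sequence of length $\theta$.

Using (A) and its dual, construct as in Lemma 5 a set $D\subseteq L$ with $1\in D$ and $|D|<\theta$ that has the following property. For each $d\in D$, the set $D$ contains generating sets for the upset $\{x:x\not\le d\}$ and for the downset $\{x:d\not\le x\}$.

Put $I(x)=\{d\in D:d\le x\}$ and $F(x)=\{d\in D:d\ge x\}$. By the choice of $D$, the set $F(x)$ consists of all upper bounds of $I(x)$ in $D$, and $I(x)$ consists of all lower bounds of $F(x)$ in $D$. So $I(x)=I(y)$ if and only if $F(x)=F(y)$. Write $x\equiv y$ for this condition.

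Since $I(x\wedge y)=I(x)\cap I(y)$ and $F(x\vee y)=F(x)\cap F(y)$, the relation $\equiv$ is a lattice congruence. It separates $0$ from $1$. If $y\not\le x$, some monotone map, and hence some polynomial, sends $x$ to $0$ and $y$ to $1$. So $x\not\equiv y$. Thus $I$ is injective, and $|L|\le2^{|D|}$. ∎

Whether an infinite lattice can be 1-opc, 2-opc or 3-opc remains open.
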